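\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title{Zeros of Artin--Schreier--Witt $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L$-functions of primitive even Dirichlet characters modulo $x^{d+1}$ over $\F_q$, where $q$ and $d$ are powers of an odd prime $p$, with no assumption that $q$ is large. Over $\F_p$, we prove that every such character is determined by its $L$-function up to rescaling $x$. For every fixed $q$, we prove that for almost all of the characters at least $((1-1/p)^2-o(1))d$ of the $d-1$ zeros have linearly independent angles. When $d=p$, more than $1/e$ of the $L$-functions are irreducible and have no relation among their angles except the one forced by the root number.
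\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which $L$-functions of wildly ramified characters over a fixed finite field behave like characteristic polynomials of random unitary matrices. The basic family consists of the even Dirichlet characters modulo $x^{d+1}$. These detect short intervals in $\F_q[x]$ and are the analogues of the characters $n^{it}$ (see \cite{Sawin}). Those of order $p$ give the polynomial family of Artin--Schreier $L$-functions \cite{Entin}, and the others come from Artin--Schreier--Witt covers of the line.

As $q\to\infty$, the behavior of the family is governed by its monodromy group, which Katz \cite{Katz} showed to be large. This has two kinds of consequences. The first kind is statistical: zeros and moments follow the unitary group \cite{KS}. The second concerns individual $L$-functions: a typical one is irreducible, is shared by a vanishing proportion of the family, and has no unexpected relations among its zeros. Results on irreducibility and independence are due to Chavdarov \cite{Chavdarov} and Kowalski \cite{Kowalski} for curves, and to Perret-Gentil \cite{PG} for characters. Linear independence of zeros is also the hypothesis behind the theory of Chebyshev's bias in function fields \cite{Cha}. The sieve methods of \cite{Chavdarov, Kowalski, PG} need $q$ to be large in terms of the degree.

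For fixed $q$, results of the first kind were proved for Artin--Schreier $L$-functions by Entin \cite{Entin} and Entin--Pirani \cite{EP} (zeros), and by Florea, Jones and Lal\'in \cite{FJL} (moments). For individual $L$-functions, Koymans, Pagano and Shusterman \cite{KPS} recently used a $2$-adic method to prove non-vanishing at the central point for almost all quadratic characters. Here we use a $p$-adic method to prove results of the second kind modulo $x^{d+1}$, for every odd $q$, when $d$ is a power of the characteristic.

We fix the following notation. Let $p$ be an odd prime, $q=p^\nu$ and $d=p^m$ with $m\ge1$, and let $\zeta$ be a root of unity of order $p^{m+1}$. Write $\Z_{q^n}$ for the ring of Witt vectors of $\F_{q^n}$, $[t]$ for the Teichm\"uller lift of $t$, and $\tr$ for the absolute trace. Put
\[
I=\{(r,j): 1\le r\le m,\ 1\le j<p^r,\ p\nmid j\},
\]
so that $|I|=d-1$, and define
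\[
\cW_d=\Big\{f(x)=[c]x+\sum_{(r,j)\in I}p^r[a_{r,j}]x^j \,:\, c\in\F_q^*,\ a_{r,j}\in\F_q\Big\}.
\]
For $f\in\cW_d$, let
\[
S_n(f)=\sum_{t\in\F_{q^n}}\zeta^{\tr f([t])},\qquad
\cL(u,f)=\exp\Big(\sum_{n\ge1}S_n(f)\frac{u^n}{n}\Big).
\]
The set $\cW_d$ parametrizes all primitive even characters modulo $x^{d+1}$, and $\cL(u,f)$ is the corresponding Dirichlet $L$-function with its trivial zero removed (see Section \ref{sec:char}). By the Riemann hypothesis,
\begin{equation}\label{eq:RH}
\cL(u,f)=\prod_{k=1}^{d-1}\big(1-\sqrt q\,e^{2\pi i\theta_k}u\big),\qquad \theta_k\in\R/\Z .
\end{equation}

Replacing $f(x)$ by $f([b]x)$ with $b\in\F_q^*$ does not change the $L$-function. Our first theorem says that over a prime field there are no other coincidences.

\begin{thm}\label{thm:distinct}
Let $q=p$ and $f,f'\in\cW_d$. Then $\cL(u,f)=\cL(u,f')$ if and only if $f'(x)=f([b]x)$ for some $b\in\F_p^*$. Thus the $(p-1)p^{d-1}$ primitive even characters modulo $x^{d+1}$ have exactly $p^{d-1}$ different $L$-functions.

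For general $q$, any given polynomial is equal to $\cL(u,f)$ for at most $p^{1-d}|\cW_d|$ elements $f\in\cW_d$.
\end{thm}

We next consider relations among the zeros. The \emph{angle rank} $\rho(f)$ is the dimension of the $\Q$-span of $\theta_1,\dots,\theta_{d-1}$ in $\R/\Q$. The sum of the angles is always rational (Lemma \ref{lem:factor}), so $\rho(f)\le d-2$. The linear independence hypothesis for $\cL(u,f)$ is the assertion that $\rho(f)=d-2$.

An \emph{Artin--Schreier class} is a subset of $\cW_d$ obtained by fixing $c$ and all $a_{r,j}$ with $r<m$. It consists of the twists of one character by the characters of the curves $y^p-y=\sum_j a_{m,j}x^j$. We bound the angle rank within every such class.

\begin{thm}\label{thm:rank}
Let $N=d-d/p-1$. In every Artin--Schreier class, and for every integer $0\le s\le N$, the proportion of $f$ with $\rho(f)\ge s$ is at least
\[
\sum_{k=s}^{N}\binom Nk\Big(1-\frac1p\Big)^k\Big(\frac1p\Big)^{N-k}.
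\]
In particular, every class contains an $f$ with $\rho(f)\ge N$, and for every $\epsilon>0$,
\[
\frac1{|\cW_d|}\Big|\Big\{f\in\cW_d:\rho(f)<\Big(1-\frac1p-\epsilon\Big)N\Big\}\Big|\le \exp(-2\epsilon^2N).
\]
\end{thm}

For fixed $q$ and $d\to\infty$, this gives $\rho(f)\ge((1-1/p)^2-o(1))d$ for almost all $f$. The bound is uniform in $p$, so if $p$ also tends to infinity, however slowly, then $\rho(f)\sim d$ for almost all $f$. When $m=1$ we reach the full hypothesis, even over the field $\F_p$, whose size is only one more than the degree of the $L$-function.

\begin{cor}\label{cor:full}
Let $d=p$, and let $q$ be any power of $p$. For a proportion at least $(1-1/p)^{p-2}>1/e$ of the $f\in\cW_d$, we have $\rho(f)=d-2$ and $\cL(u,f)$ is irreducible over $\Q(\zeta)$.
\end{cor}

\begin{rmk}
These results fall short of what the unitary model suggests, namely $\rho(f)=d-2$ for almost all $f$ as $d\to\infty$ through all integers. Our proofs need $d$ to be a power of $p$. They apply to the Artin--Schreier characters of \cite{FJL} of degree less than $d$ only after a twist by a fixed element of $\cW_d$. For example, over $\F_p$, one such twisted $L$-function determines the Artin--Schreier character.
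\end{rmk}

Both theorems come from one perturbation formula, Proposition \ref{prop:main}. The reciprocal zeros of $\cL(u,f)$ have distinct $p$-adic valuations and lie in $\Q_p(\zeta)$. This is known from work on Newton polygons of Witt covers \cite{LiuWei, LiuWan, DWX, KZ}, whose form of Dwork's theory we use. We go beyond the valuations and study the digits of the zeros with respect to a uniformizer. We show that $a_{r,j}$ first affects the digit in position $p^r-j$, and that its effect on the $i$th zero is given by an integer-valued polynomial in $i$ of degree $j$. These polynomials stay linearly independent modulo $p$. Hence the coefficients of $f$ can be read off one position at a time, and a random Artin--Schreier twist adds a random diagonal to a matrix built from the digits. The idea of separating exponential sums by their $p$-adic expansions appears, for Kloosterman sums, in Wan \cite{Wan}. Booher and Voloch \cite{BV} recover curves from several Artin--Schreier $L$-functions.

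Section \ref{sec:background} contains background and a determinant calculation. In Section \ref{sec:proof1} we prove the perturbation formula and Theorem \ref{thm:distinct}. In Section \ref{sec:proof2} we prove Theorem \ref{thm:rank} and Corollary \ref{cor:full}. Section \ref{sec:rmt} compares the results with the unitary model.

\section{Artin--Schreier--Witt $L$-functions}\label{sec:background}

\subsection{The associated Dirichlet characters}\label{sec:char}
For $F\in\F_q[x]$ with $F(0)\neq0$, write $F(x)=F(0)\prod_t(1-tx)$ over $\overline\F_q$. The sum $\sum_tf([t])$ lies in $\Z_q$, and we set
\[
\chi_f(F)=\zeta^{\tr\sum_t f([t])}.
\]
Set $\chi_f(F)=0$ if $x\mid F$. By the Witt vector description of $(\F_q[x]/x^{d+1})^\times/\F_q^\times$ and of its characters \cite[Sections 2--3]{Katz}, the map $f\mapsto\chi_f$ is a bijection from $\cW_d$ to the primitive even characters modulo $x^{d+1}$. Comparing Euler products gives
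\[
\sum_{F\text{ monic}}\chi_f(F)u^{\deg F}=(1-u)\cL(u,f).
\]
Weil's theorem now shows that $\cL(u,f)\in\Z[\zeta][u]$ has the form \eqref{eq:RH} in every complex embedding. We fix embeddings of $\overline\Q$ in $\C$ and in $\overline\Q_p$.

\subsection{Some $p$-adic generalities}
Let $K=\Q_p(\zeta)$ and $\cO=\Z_p[\zeta]$. Normalize the valuation $v$ by $v(K^*)=\Z$, so that $v(p)=(p-1)d$. Let $\sigma$ be the Frobenius automorphism of $\Z_q[\zeta]$ fixing $\zeta$. The Artin--Hasse exponential is
\[
E(z)=\exp\Big(\sum_{l\ge0}\frac{z^{p^l}}{p^l}\Big)=1+z+\cdots\in\Z_p[[z]].
\]
For $0\le r\le m$, let $\pi_r$ be the unique element of the maximal ideal of $\cO$ with $E(\pi_r)=\zeta^{p^r}$. From now on $\pi$ denotes $\pi_0$, which is a uniformizer. Raising $\zeta=1+\pi+\cdots$ to the power $p^r$ and using $v(p)>p^r$, we get
\begin{equation}\label{eq:pir}
\pi_r\equiv\pi^{p^r}\pmod{\pi^{p^r+1}}.
\end{equation}

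We call $p^r-j$ the \emph{depth} of $(r,j)\in I$, or of the coefficient $a_{r,j}$. It lies between $1$ and $d-1$. For $f\in\cW_d$, define
\begin{equation}\label{eq:G}
G(z)=\sum_{n\ge0}G_nz^n=E([c]z)\prod_{(r,j)\in I}E\big(\pi_r\pi^{-j}[a_{r,j}]z^j\big),
\end{equation}
and put $G_n=0$ for $n<0$. By \eqref{eq:pir}, if $(r,j)$ has depth $e$, then
\begin{equation}\label{eq:factor}
E\big(\pi_r\pi^{-j}[a_{r,j}]z^j\big)\equiv1+\pi^e[a_{r,j}]z^j\pmod{\pi^{e+1}}.
\end{equation}
In particular $G\in\Z_q[\zeta][[z]]$ and $G(z)\equiv E([c]z)\pmod\pi$.

\subsection{Dwork's trace formula}
Let $M=\big(\pi^{(p-1)i}G_{pi-l}\big)_{i,l\ge1}$. Its rows tend to zero, so the Fredholm determinant
\[
C_f(u)=\det\big(1-uM^{\sigma^{\nu-1}}\cdots M^\sigma M\big)
\]
is an entire function \cite{Serre}. The next lemma is standard; compare \cite{LiuWan, DWX}.

\begin{lem}\label{lem:Dwork}
We have $C_f(u)=\cL(u,f)\,(1-qu)\,C_f(qu)$.
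\end{lem}

\begin{proof}
For $t\in\F_{p^n}$ we have $E(z)^{\tr[t]}=\prod_{s=0}^{n-1}E([t]^{p^s}z)$, as one sees by taking logarithms. Hence $g(x)=G(\pi x)$ satisfies
\[
\zeta^{\tr f([t])}=\prod_{s=0}^{\nu n-1}g^{\sigma^s}([t]^{p^s})\qquad(t\in\F_{q^n}).
\]
Dwork's trace formula \cite{Dwork} says that the sum of the right-hand side over $t\in\F_{q^n}^*$ is $q^n-1$ times the trace of $(A^{\sigma^{\nu-1}}\cdots A)^n$, where $A=(\pi^{pi-l}G_{pi-l})_{i,l\ge0}$. The row $i=0$ of $A$ is $(1,0,0,\dots)$. The block $i,l\ge1$ becomes $M$ on conjugating by $\mathrm{diag}(\pi^{-i})$. Thus, if $T_n$ is the trace of $(M^{\sigma^{\nu-1}}\cdots M)^n$, then
\[
S_n(f)=1+(q^n-1)(1+T_n)=q^n+q^nT_n-T_n.
\]
The lemma follows since $C_f(u)=\exp(-\sum_{n\ge1}T_nu^n/n)$.
\end{proof}

\subsection{Some determinant identities}
For a power series $H=\sum_{n\ge0}H_nz^n$, put
\[
\tau_k(H)=\det(H_{pi-l})_{1\le i,l\le k},\qquad \tau_0(H)=1.
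\]
Scaling rows and columns gives
\begin{equation}\label{eq:scale}
\tau_k(H(bz))=b^{(p-1)k(k+1)/2}\,\tau_k(H(z)).
\end{equation}
Let $P_j(y)=(y-1)(y-2)\cdots(y-j)$. We write $\langle R\rangle_n$ for the coefficient of $y^n$ in the expansion at infinity of a rational function $R(y)$.

\begin{lem}\label{lem:tau}
For $k\ge0$ we have $\tau_k(E)\in\Z_p^*$. For $j\ge1$ prime to $p$, define $\lambda_j(k)\in\Z_p$ by
\[
\tau_k\big((1+\varepsilon z^j)E(z)\big)\equiv\tau_k(E)\big(1+\varepsilon\lambda_j(k)\big)\pmod{\varepsilon^2}.
\]
Then
\[
\lambda_j(k)\equiv-\frac1j\Big\langle P_j(y)\Big(1-\frac jy\Big)^k\Big\rangle_{-1}\pmod p.
\]
\end{lem}

\begin{proof}
Multiplying $H$ by a series in $z^p$ with constant term $1$ adds to each row of $(H_{pi-l})$ a combination of earlier rows, so it does not change $\tau_k(H)$. Over $\Q$, the quotient $E(z)/\exp(z)$ is such a series. We may therefore replace $E(z)$ by $\exp(z)$ in both determinants.

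For $i\ge1$ and $l\ge1$, the coefficient of $z^{pi-l}$ in $\exp(z)$ is $P_{l-1}(pi)/(pi-1)!$, including when $l>pi$. Since $P_{l-1}$ is monic of degree $l-1$, Vandermonde's formula gives
\[
\tau_k(E)=\frac{\prod_{1\le i<i'\le k}(pi'-pi)}{\prod_{i=1}^k(pi-1)!}=\prod_{i=1}^k\frac{p^{i-1}(i-1)!}{(pi-1)!}\in\Z_p^*.
\]
The coefficient of $z^{pi-l}$ in $z^j\exp(z)$ is $P_j(pi)P_{l-1}(pi-j)/(pi-1)!$. Differentiating the determinant row by row and applying Vandermonde's formula to each term, we obtain
\[
\lambda_j(k)=\sum_{i=1}^kP_j(pi)\prod_{\substack{1\le l\le k\\ l\ne i}}\Big(1-\frac j{pi-pl}\Big)
=-\frac1j\Big\langle P_j(y)\prod_{l=1}^k\Big(1-\frac j{y-pl}\Big)\Big\rangle_{-1},
\]
where the second equality is the residue theorem. The expansion of $1/(y-pl)$ at infinity has integer coefficients and is congruent to $1/y$ modulo $p$. This gives the stated congruence.
\end{proof}

The exact formula for $\lambda_j(k)$ in this proof is a case of Frobenius's formula for a symmetric group character at a cycle \cite[Section I.7]{Macdonald}. What matters for us is the following property of its reduction. For $p\nmid j$ and $i\ge1$, let
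\[
\mu_j(i)=\lambda_j(i)-\lambda_j(i-1)\bmod p,\qquad
\mu_j=\big(\mu_j(1),\dots,\mu_j(d-1)\big)\in\F_p^{d-1}.
\]

\begin{lem}\label{lem:indep}
The vectors $\mu_j$ with $1\le j<d$ and $p\nmid j$ are linearly independent over $\F_p$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tau}, in $\F_p$ we have
\begin{equation}\label{eq:mu}
\mu_j(i)=\Big\langle P_j(y)\Big(1-\frac jy\Big)^{i-1}\Big\rangle_0=\sum_{n=0}^j\langle P_j\rangle_n(-j)^n\binom{i-1}{n}.
\end{equation}
The functions $i\mapsto\binom{i-1}n$ with $0\le n<d$ are linearly independent on $\{1,\dots,d\}$, because their matrix of values is unitriangular. The last coefficient in \eqref{eq:mu} is $(-j)^j\ne0$. Hence the functions $\mu_j(i)$ are linearly independent on $\{1,\dots,d\}$. Finally $\binom{d-1}n\equiv(-1)^n\pmod p$ for $n<d$, so $\mu_j(d)=P_j(j)=0$. They therefore remain independent on $\{1,\dots,d-1\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:distinct}}\label{sec:proof1}

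We first locate the zeros and then determine how they move with $f$. Put $\varpi=\pi^{\nu(p-1)}$, so that $v(q)=d\,v(\varpi)$, and write
\begin{equation}\label{eq:C}
C_f(u)=\sum_{k\ge0}(-1)^k\varpi^{k(k+1)/2}h_ku^k.
\end{equation}
By the Cauchy--Binet formula,
\[
\varpi^{k(k+1)/2}h_k=\sum_{J_0,\dots,J_{\nu-1}}\ \prod_{s=0}^{\nu-1}\pi^{(p-1)\sum_{i\in J_{s+1}}i}\,\det\big(G^{\sigma^s}_{pi-l}\big)_{i\in J_{s+1},\,l\in J_s}.
\]
Here the $J_s$ run over sets of $k$ positive integers, and $J_\nu=J_0$. The sum is invariant under $\sigma$, so it lies in $\cO$. The smallest power of $\pi$ occurs only when every $J_s$ is $\{1,\dots,k\}$. Thus
\begin{equation}\label{eq:h}
h_k=\prod_{s=0}^{\nu-1}\sigma^s\big(\tau_k(G)\big)+\pi R_k(G),
\end{equation}
where $R_k(G)$ is a power series in $\pi$ whose coefficients are fixed integer polynomials in the $G_n^{\sigma^s}$. Since $G(z)\equiv E([c]z)\pmod\pi$, Lemma \ref{lem:tau} and \eqref{eq:scale} show that $h_k\in\cO^*$.

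\begin{lem}\label{lem:zeros}
We have $\cL(u,f)=\prod_{i=1}^{d-1}(1-\gamma_i(f)u)$ with $\gamma_i(f)=\varpi^i/w_i$, where $w_i$ is the unique solution in $\cO^*$ of
\begin{equation}\label{eq:fixed}
w=\frac{h_{i-1}}{h_i}-\sum_{\substack{k\ge0\\k\ne i-1,\,i}}(-1)^{k-i}\varpi^{(k-i)(k-i+1)/2}\,\frac{h_k}{h_i}\,w^{k-i+1}.
\end{equation}
\end{lem}

\begin{proof}
Substituting $u=\varpi^{-i}w$ in \eqref{eq:C} shows that \eqref{eq:fixed} is equivalent to $C_f(\varpi^{-i}w)=0$. Every term of the sum in \eqref{eq:fixed} is divisible by $\varpi$. Hence the right-hand side is a contraction of $\cO^*$, and it has a unique fixed point.

By the Newton polygon of \eqref{eq:C}, the reciprocal zeros of $C_f$ have positive valuation. So those of $(1-qu)C_f(qu)$ have valuation at least $v(q)$. For $i<d$ we have $v(\gamma_i(f))<v(q)$, and Lemma \ref{lem:Dwork} shows that $\gamma_i(f)$ is a reciprocal zero of $\cL(u,f)$. These $d-1$ numbers are distinct, so there are no others.
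\end{proof}

Since the $\gamma_i(f)$ are labelled by their valuations, the polynomial $\cL(u,f)$ determines each of them.

\begin{prop}\label{prop:main}
Let $e\ge1$. Suppose that $f,f'\in\cW_d$ have the same $c$ and the same coefficients of depth less than $e$. Then for $1\le i\le d-1$,
\[
\frac{\gamma_i(f')}{\gamma_i(f)}\equiv1+\pi^e\sum_{\substack{(r,j)\in I\\ p^r-j=e}}\tr\Big(\frac{a'_{r,j}-a_{r,j}}{c^j}\Big)\mu_j(i)\pmod{\pi^{e+1}}.
\]
\end{prop}

\begin{proof}
We mark quantities attached to $f'$ with a prime. Put $\Delta_{r,j}=(a'_{r,j}-a_{r,j})c^{-j}$. All sums over $(r,j)$ below are over pairs of depth $e$. By \eqref{eq:G} and \eqref{eq:factor},
\[
G'(z)\equiv G(z)+\pi^eE([c]z)\sum_{(r,j)}[\Delta_{r,j}]\,([c]z)^j\pmod{\pi^{e+1}}.
\]
Expand the polynomial $\tau_k$ around $G$. Terms of order at least two vanish modulo $\pi^{e+1}$, and the linear term depends only on $G$ modulo $\pi$. By Lemma \ref{lem:tau} and \eqref{eq:scale}, we get
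\[
\frac{\tau_k(G')}{\tau_k(G)}\equiv1+\pi^e\sum_{(r,j)}[\Delta_{r,j}]\lambda_j(k)\pmod{\pi^{e+1}}.
\]
Also $\pi R_k(G')\equiv\pi R_k(G)\pmod{\pi^{e+1}}$. Multiplying over the conjugates by $\sigma$ and using \eqref{eq:h} gives
\begin{equation}\label{eq:hratio}
\frac{h'_k}{h_k}\equiv1+\pi^e\sum_{(r,j)}\tr(\Delta_{r,j})\lambda_j(k)\pmod{\pi^{e+1}}.
\end{equation}

Now subtract the equations \eqref{eq:fixed} for $w_i$ and $w_i'$. Since $h_k'\equiv h_k\pmod{\pi^e}$ for all $k$, the two sums over $k$ differ by an element of valuation greater than $\min(e,v(w_i'-w_i))$. It follows first that $v(w_i'-w_i)\ge e$, and then that
\[
w_i'-w_i\equiv\frac{h'_{i-1}}{h'_i}-\frac{h_{i-1}}{h_i}\pmod{\pi^{e+1}}.
\]
As $w_i\equiv h_{i-1}/h_i\pmod\pi$, we conclude that
\[
\frac{\gamma_i(f')}{\gamma_i(f)}=\frac{w_i}{w_i'}\equiv\frac{h_i'/h_i}{h'_{i-1}/h_{i-1}}\pmod{\pi^{e+1}}.
\]
The proposition now follows from \eqref{eq:hratio}.
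\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distinct}]
Suppose that $f$ and $f'$ have the same $L$-function, the same $c$, and the same coefficients of depth less than $e$. Then $\gamma_i(f)=\gamma_i(f')$ for all $i$. Different pairs $(r,j)$ of depth $e$ have different values of $j$. Proposition \ref{prop:main} and Lemma \ref{lem:indep} therefore give
\[
\tr(a'_{r,j}c^{-j})=\tr(a_{r,j}c^{-j})\qquad\text{for all $(r,j)$ of depth $e$}.
\]
Fix $c$ and the $L$-function, and choose the coefficients of $f$ in order of increasing depth. We have shown that there are at most $q/p$ choices for each coefficient, hence at most $(q/p)^{d-1}$ choices for $f$. Summing over $c$ proves the last assertion of the theorem.

Now let $q=p$ and suppose that $\cL(u,f)=\cL(u,f')$. There is a unique $b\in\F_p^*$ for which $f([b]x)$ and $f'(x)$ have the same $c$. These two elements of $\cW_d$ have the same $L$-function, so they are equal by the previous paragraph. The converse is clear. The count of $L$-functions follows because $\F_p^*$ acts freely on $\cW_d$.
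\end{proof}

\begin{rmk}
For $q=p$, the same argument shows that passing from $f$ to its zeros is an isometry. If $f\ne f'$ have the same $c$, then
\[
\min_{1\le i<d}v\Big(\frac{\gamma_i(f')}{\gamma_i(f)}-1\Big)=\min\{p^r-j: a_{r,j}\ne a'_{r,j}\}.
\]
\end{rmk}

\section{Proof of Theorem \ref{thm:rank}}\label{sec:proof2}

We detect multiplicative independence by logarithmic differentiation. Let
\[
D=\{e:2\le e<d,\ p\nmid e\},
\]
so that $|D|=N$. Since $v(p)\ge d$, the ring $\cO/\pi^d$ is the truncated polynomial ring $\F_p[\pi]/(\pi^d)$. It carries the derivation $\partial$ with $\partial(\pi^n)=n\pi^n$. For $e\in D$, define a homomorphism $\delta_e:K^*\to\F_p$ by
\[
\delta_e(\pi^nw)=\text{the coefficient of $\pi^e$ in }\frac{\partial\bar w}{\bar w},
\]
where $n\in\Z$, $w\in\cO^*$ and $\bar w=w\bmod\pi^d$.

\begin{lem}\label{lem:delta}
Let $e\in D$. If $w\equiv1+b\pi^e\pmod{\pi^{e+1}}$ with $b\in\F_p$, then $\delta_e(w)=eb$. Moreover, $\delta_e$ vanishes on $p$ and on all roots of unity in $K$.
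\end{lem}

\begin{proof}
The first statement is immediate. The roots of unity in $K$ are generated by $\zeta$ and those of order prime to $p$, and the latter are killed by any homomorphism to $\F_p$. Since $\zeta=E(\pi)$, we have $\partial\bar\zeta/\bar\zeta=\sum_{l}\pi^{p^l}$, and no power of $p$ belongs to $D$.

Finally, $p=\prod_{b=1}^{p-1}(1-\zeta^{bd})$, and $1-\zeta^{bd}\equiv(1-\zeta^b)^d\pmod p$. The element $(1-\zeta^b)^d$ has valuation $d$, while $v(p)\ge2d$. So $p$ is a $d$th power times an element of $1+\pi^d\cO$, and $\delta_e(p)=0$.
\end{proof}

For $e\in D$, put
\[
V_e(f)=\big(\delta_e(\gamma_1(f)),\dots,\delta_e(\gamma_{d-1}(f))\big)\in\F_p^{d-1}.
\]

\begin{lem}\label{lem:rank}
The span of the vectors $V_e(f)$, $e\in D$, has dimension at most $\rho(f)$.
\end{lem}

\begin{proof}
By \eqref{eq:RH}, the subgroup $\Gamma$ of $K^*$ generated by the numbers $\gamma_i(f)^2/q$ has rank $\rho(f)$. The homomorphism $\delta=(\delta_e)_{e\in D}$ kills its torsion, so $\dim\delta(\Gamma)\le\rho(f)$. Also $\delta(\gamma_i(f)^2/q)=2\delta(\gamma_i(f))$. Hence $\delta(\Gamma)$ is the row space of the matrix whose columns are the $V_e(f)$.
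\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Choose $f$ uniformly in an Artin--Schreier class. The coefficients $b_e=a_{m,d-e}$, for $1\le e<d$ and $p\nmid e$, are independent and uniform in $\F_q$, and $b_e$ has depth $e$. Let $e\in D$. By Proposition \ref{prop:main} at depth $e+1$, the vector $V_e(f)$ does not depend on the $b_{e'}$ with $e'>e$. By the same proposition at depth $e$ and Lemma \ref{lem:delta},
\[
V_e(f)=U_e+\xi_e\,\mu_{d-e},\qquad \xi_e=e\tr(b_ec^{e-d}),
\]
where $U_e$ depends only on the $b_{e'}$ with $e'<e$. Given those coefficients, $\xi_e$ is uniform in $\F_p$.

By Lemma \ref{lem:indep}, there are linear forms $\ell_e$ on $\F_p^{d-1}$, for $e\in D$, with $\ell_{e}(\mu_{d-e})=1$ and $\ell_{e'}(\mu_{d-e})=0$ for $e'\ne e$. Consider the matrix
\[
B=\big(\ell_{e'}(V_e(f))\big)_{e',e\in D}.
\]
Its column $e$ is determined by the $b_{e'}$ with $e'<e$, except that $\xi_e$ is added to its diagonal entry.

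We build a set $T\subseteq D$ for which the principal minor $\det B_T$ is non-zero. Start with $T=\emptyset$ and go through $e\in D$ in increasing order, adjoining $e$ to $T$ whenever $\det B_{T\cup\{e\}}\ne0$. At step $e$ we have
\[
\det B_{T\cup\{e\}}=\xi_e\det B_T+\beta,
\]
where $T$, $\det B_T\neq0$ and $\beta$ are determined by the $b_{e'}$ with $e'<e$. Whatever these coefficients are, $e$ is adjoined with conditional probability exactly $1-1/p$. The final size of $T$ therefore has the binomial distribution with parameters $N$ and $1-1/p$.

By Lemma \ref{lem:rank}, $\rho(f)\ge\operatorname{rank}B\ge|T|$. This proves the first assertion, and the second is the case $s=N$. Hoeffding's inequality bounds the probability that $|T|<(1-1/p-\epsilon)N$ by $\exp(-2\epsilon^2N)$. Averaging over the classes gives the last assertion.
\end{proof}

To pass from independence to irreducibility, we use the fact that only one prime of $\Q(\zeta)$ lies above $p$.

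\begin{lem}\label{lem:factor}
Let $Q(u)$ be a factor of $\cL(u,f)$ over $\Q(\zeta)$. Then the angles of the zeros of $Q$ have rational sum.
\end{lem}

\begin{proof}
Let $n=\deg Q$, and let $\beta\in\Z[\zeta]$ be the product of the reciprocal zeros of $Q$. Then $\beta\bar\beta=q^n$, where the bar now denotes complex conjugation. So $\beta$ generates a power of the prime above $p$. That prime is fixed by complex conjugation, so $\beta^2/q^n=\beta/\bar\beta$ is an algebraic integer. All of its conjugates have absolute value $1$, so it is a root of unity by Kronecker's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:full}]
By Lemma \ref{lem:factor}, the irreducible factors of $\cL(u,f)$ give relations among disjoint sets of angles. Hence their number is at most $d-1-\rho(f)$. If $d=p$, then $N=d-2$, and Theorem \ref{thm:rank} with $s=N$ shows that $\rho(f)=d-2$ for a proportion at least $(1-1/p)^{p-2}$ of the $f$. For these $f$ there is only one irreducible factor.
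\end{proof}

\section{Agreement with the Random Matrix Model}\label{sec:rmt}

Katz \cite{Katz} showed that the geometric monodromy group of our family contains $\mathrm{SL}_{d-1}$. By Lemma \ref{lem:factor}, the determinant of the unitarized Frobenius $\Theta_f$ is a root of unity. The natural model for $\Theta_f$ is therefore a Haar-random element of a subgroup of $\mathrm U(d-1)$ which contains $\mathrm{SU}(d-1)$ with finite index.

Two independent samples from this model almost surely have different characteristic polynomials. Theorem \ref{thm:distinct} shows that over $\F_p$ the family has this property without exception, once the symmetry $x\mapsto bx$ is taken into account.

The powers of one sample are almost surely dense in a group of dimension $d-2$, the rank of $\mathrm{SU}(d-1)$. By Kronecker's approximation theorem, the closure of the powers of $\Theta_f$ has dimension $\rho(f)$. For fixed $q$, Theorem \ref{thm:rank} recovers a proportion $(1-1/p)^2-o(1)$ of the predicted dimension for almost all $f$. For $d=p$, Corollary \ref{cor:full} recovers all of it for a positive proportion of $f$. One factor $1-1/p$ is lost because Artin--Schreier twists involve only exponents prime to $p$, and the other because a new minor of $B$ vanishes with probability $1/p$. We expect that neither loss reflects actual relations among the zeros.

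\begin{thebibliography}{99}

\bibitem{BV} J.~Booher and J.~F. Voloch, \emph{Recovering affine curves over finite fields from $L$-functions}, arXiv:2012.08683.

\bibitem{Cha} B.~Cha, \emph{Chebyshev's bias in function fields}, Compos. Math. \textbf{144} (2008).

\bibitem{Chavdarov} N.~Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. \textbf{87} (1997).

\bibitem{DWX} C.~Davis, D.~Wan and L.~Xiao, \emph{Newton slopes for Artin--Schreier--Witt towers}, Math. Ann. \textbf{364} (2016), 1451--1468.

\bibitem{Dwork} B.~Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960).

\bibitem{Entin} A.~Entin, \emph{On the distribution of zeroes of Artin--Schreier $L$-functions}, Geom. Funct. Anal. \textbf{22} (2012).

\bibitem{EP} A.~Entin and N.~Pirani, \emph{Local statistics for zeros of Artin--Schreier $L$-functions}, Trans. Amer. Math. Soc. \textbf{376} (2023).

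\bibitem{FJL} A.~Florea, E.~Jones and M.~Lal\'in, \emph{Moments of Artin--Schreier $L$-functions}, arXiv:2306.16487.

\bibitem{Katz} N.~M. Katz, \emph{Witt vectors and a question of Keating and Rudnick}, Int. Math. Res. Not. IMRN (2013).

\bibitem{KS} N.~M. Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, American Mathematical Society, 1999.

\bibitem{KZ} M.~Kosters and H.~J. Zhu, \emph{On slopes of $L$-functions of $\Z_p$-covers over the projective line}, J. Number Theory \textbf{187} (2018).

\bibitem{Kowalski} E.~Kowalski, \emph{The large sieve, monodromy and zeta functions of algebraic curves, II: independence of the zeros}, arXiv:0807.2118.

\bibitem{KPS} P.~Koymans, C.~Pagano and M.~Shusterman, \emph{Chowla's non-vanishing conjecture over $\F_q(T)$}, arXiv:2609.11855.

\bibitem{LiuWan} C.~Liu and D.~Wan, \emph{$T$-adic exponential sums over finite fields}, Algebra Number Theory \textbf{3} (2009), 489--509.

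\bibitem{LiuWei} C.~Liu and D.~Wei, \emph{The $L$-functions of Witt coverings}, Math. Z. \textbf{255} (2007), 95--115.

\bibitem{Macdonald} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{PG} C.~Perret-Gentil, \emph{Roots of $L$-functions of characters over function fields, generic linear independence and biases}, arXiv:1903.05491.

\bibitem{Sawin} W.~Sawin, \emph{A representation theory approach to integral moments of $L$-functions over function fields}, arXiv:1810.01303.

\bibitem{Serre} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962).

\bibitem{Wan} D.~Wan, \emph{Minimal polynomials and distinctness of Kloosterman sums}, Finite Fields Appl. \textbf{1} (1995).

\end{thebibliography}

\end{document}
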